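\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\js}{J_{\rm s}}
\newcommand{\jc}{J_{\rm c}}
\newcommand{\jsc}{J_{\rm sc}}
\newcommand{\jsp}{J_{\rm sp}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Rigorous bounds on crossover in the semi--infinite Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ordinary and multicritical behavior of the three dimensional
semi--infinite Ising model through correlation inequalities. The distance
from the surface transition line is bounded on both sides by surface
correlations. This gives an exact variational formula for the multicritical
point and confines the crossover exponent to
$\gamma_{11}^{\rm m}-\nu^{\rm m}\le\phi\le\gamma_{11}^{\rm m}$. We also prove
$\phi+3\beta_1^{\rm m}\ge3/8$, and $\beta_1\ge1/8$ on the whole ordinary
line. Without surface enhancement, $\beta_1\ge3/8$ and $2\beta_1\ge\mu$,
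where $\mu$ is the exponent of the interfacial tension.
\end{abstract}
\maketitle

This paper proves bounds on the surface critical parameters that Pelizzola
\cite{pel} estimated from Pad\'e approximants to cluster variation method
(CVM) data. The technique starts from an inequality of Lebowitz
\cite{leb77}, which bounds the response to a bond from below by a discrete
Wronskian. Summed along a row of surface bonds, the Wronskian telescopes.

The spins $s_x=\pm1$ occupy $\mathbb Z^2\times\{0,1,\dots\}$, with free
surface $\Sigma=\{x_3=0\}$ and reduced hamiltonian
\begin{equation}
\beta H=-\js\sum_{\av{xy}\subset\Sigma}s_xs_y
        -J\sum_{\av{xy}\not\subset\Sigma}s_xs_y ,\qquad \Delta=\js/J-1 .
\end{equation}
Let $m_1(J,\js)=\av{s_0}$ in the plus state. In the free state let
$G(j,n)=\av{s_0s_{(j,n,0)}}$ and $G(n)=G(0,n)$, and set
$\chi_{11}=\sum_{j,n}G(j,n)$ and $\xi^{-1}=-\lim_n n^{-1}\ln G(n)$.

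Write $\jc$ for the bulk critical coupling. For $J<\jc$ the {\it surface}
transition lies on the line $\jsc(J)=\inf\{\js:m_1>0\}$. As $J\uparrow\jc$
this line decreases to the {\it special} point
$\jsp=(1+\Delta_{\rm c})\jc$. The segment $J=\jc$, $\js<\jsp$ is the
{\it ordinary} line. The exponents are defined, as $t\downarrow0$, by
\begin{equation}
\begin{gathered}
m_1(\jc+t,\js)\approx t^{\beta_1}\quad(\js<\jsp),\qquad
m_1(\jc+t,\jsp)\approx t^{\beta_1^{\rm m}},\\
\jsc(\jc-t)-\jsp\approx t^{\phi},\quad
\chi_{11}(\jc-t,\jsp)\approx t^{-\gamma_{11}^{\rm m}},\quad
\xi(\jc-t,\jsp)\approx t^{-\nu^{\rm m}},
\end{gathered}
\end{equation}
where $\approx$ means that the ratio of the logarithms tends to one. This
$\phi$ is the exponent in the scaling variable of Ref.~\cite{pel}. Our
theorems assume neither scaling nor the existence of exponents. An
inequality between exponents is asserted whenever those in it exist.

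Simulations \cite{dbn,has} have since refined the estimates of
Ref.~\cite{pel}, but little has been proved. Fr\"ohlich and Pfister
\cite{fp} showed that $\jc\le\jsc\le\jc^{\rm 2D}<1/2$. Ge, Li, Mei and Xia
\cite{glmx} proved that the surface transition is sharp and that
$\jc<\jsp<\jc^{\rm 2D}$. They list as open, in three dimensions, both the
continuity of the transitions and the way in which the surface line reaches
the special point. Power law bounds in the bulk were obtained by Pei
\cite{pei} and by Li, Mei and Xia \cite{lmx}. They pass to the surface when
the surface is dominated by the bulk, and with the Lemma below they give
$\beta_1\ge1/4$ for $\Delta\le0$.

Our aim is to go beyond this bound, to cover the whole ordinary line, and to
bound the crossover exponent from below. We know of no earlier rigorous
result of the last two kinds in three dimensions.

Besides Griffiths' inequalities we use the following known facts. Here
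$s_A=\prod_{x\in A}s_x$, a semicolon denotes a covariance, and frozen
boundary spins count as fields.

(a) Take two independent finite systems, each coupling and field of the
unprimed one being at least the modulus of its primed counterpart. Then every
product of factors $s_A\pm s'_A$ has nonnegative expectation \cite{gin}.
The products $(s_B\mp s'_B)(s_C\pm s'_C)$ give \cite{leb77}
\begin{equation}
\av{s_Bs_C}-\av{s_Bs_C}'\ge
\bigl|\av{s_B}\av{s_C}'-\av{s_B}'\av{s_C}\bigr| .
\label{wr}
\end{equation}
For two copies of one system in zero field, the product
$(s_a+s_a')(s_y+s_y')(s_b-s_b')(s_x-s_x')$ gives
\begin{equation}
\av{s_as_b;s_xs_y}\ge\av{s_as_x}\av{s_bs_y}-\av{s_as_y}\av{s_bs_x}.
\label{four}
\end{equation}

(b) If the two systems in (a) have the same pair couplings, then
\cite{leb74,mms,blp}
\begin{equation}
\av{s_xs_y}-\av{s_xs_y}'\le\av{s_x}\av{s_y}-\av{s_x}'\av{s_y}' .
\label{cov}
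\end{equation}
In nonnegative fields the GHS inequality \cite{ghs} reads
$\av{s_0;s_xs_y}\le\av{s_0;s_x}\av{s_y}+\av{s_0;s_y}\av{s_x}$.

(c) The hamiltonian is symmetric under reflection in the axial and diagonal
planes normal to $\Sigma$. Hence $G(j,n)=G(n,j)$ is nonincreasing in $|j|$
and $|n|$, and $G(j,n)\ge G(|j|+|n|)$ \cite{mms}. By reflection positivity
through planes of sites and of bonds \cite{fils}, $G(n+1)/G(n)$ is
nondecreasing for $n\ge0$.

(d) Let $0<J<\jc$. If $0<\js<\jsc(J)$, then $G$ decays exponentially, and
$\jsc$ is strictly decreasing (Ref.~\cite{glmx}, Theorem 1.1). If
$\chi_{11}<\infty$, then $m_1=0$ (Ref.~\cite{fp}, Lemmas 5.11--5.12).

(e) Let $\pi_J(n)$ be the magnetization at the center of the bulk cube
$\Lambda_n=[-n,n]^3$ with plus boundary condition, and $\pi_J(n)=1$ for
$n<0$. For each $a<1/2$ there is $A$ such that
$\pi_{\jc}(n)\le A(n+1)^{-a}$ for all $n\ge0$ (Ref.~\cite{lmx},
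Theorem 1.1).

We need (e) slightly below the critical temperature. In what follows
$\varepsilon>0$ is arbitrary, $0<t<\jc$, $|x|$ is the maximum norm, and $C$,
$C_\varepsilon$ are constants that do not depend on $t$ or $\js$.

\medskip\noindent{\bf Lemma.} {\it For $n\ge0$,
$\pi_{\jc+t}(n)\le C_\varepsilon[(n+1)^{-1/2+\varepsilon}
+t^{1/4-\varepsilon}]$. Consequently, for $D=\lceil t^{-3/4}\rceil$,}
\begin{equation}
E(t,D)\equiv\pi_{\jc}(D-2)^2+t\sum_{n=0}^{D}\pi_{\jc+t}(n)^2
\le C_\varepsilon t^{3/4-\varepsilon}.
\label{E}
\end{equation}

\noindent{\it Proof.} Take $0<a<1/2$ and $A\ge1$ as in (e). Suppose that
$\pi_{\jc+t}(k)\le2A(k+1)^{-a}$ for $0\le k<n$, and let $J\le\jc+t$. By GHS,
\[
\partial_J\pi_J(n)\le\sum_{x\in\Lambda_n}\sum_{y\sim x}
\av{s_0;s_x}\av{s_y}.
\]
Here $\av{s_y}\le\pi_J(n-|x|-1)$. By Eq.~(\ref{cov}), $\av{s_0;s_x}$ is at
most the zero field correlation. Freezing all spins outside two cubes around
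$0$ and $x$, as in Ref.~\cite{tas}, bounds the latter by
$\pi_J(\lfloor|x|/2\rfloor-1)^2$. Therefore
\[
\partial_J\pi_J(n)\le CA^3\sum_{k=0}^n(k+1)^{2-2a}(n-k+1)^{-a}
\le CA^3(n+1)^{3-3a}.
\]
Integrating from $\jc$ extends the hypothesis to $k=n$, provided that
$CA^2t(n+1)^{3-2a}\le1$. For larger $n$, monotonicity in $n$ bounds
$\pi_{\jc+t}(n)$ by a constant times $t^{a/(3-2a)}$. Taking $a$ close to
$1/2$ proves the first claim. Up to factors $t^{-O(\varepsilon)}$ it gives
$E\le C(D^{-1}+t+t^{3/2}D)$, and Eq.~(\ref{E}) follows. \hfill$\square$

\medskip
We begin with the ordinary transition for $\Delta\le0$. Let $\tau(J)$ be the
bulk interfacial tension, with $\tau(\jc+t)\approx t^\mu$.

\medskip\noindent{\bf Theorem 1.} {\it For $J>0$ and $0\le\js\le J$,
\begin{equation}
\tau(J)\ge2\int_0^Jm_1(J,u)^2\,du\ge2J\tanh^2\!J\;m_1(J,\js)^2 .
\label{tau}
\end{equation}
Moreover $m_1(\jc+t,\js)\le C_\varepsilon t^{3/8-\varepsilon}$ for
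$\js\le\jc+t$. Thus $2\beta_1\ge\mu$ and $\beta_1\ge3/8$ for $\Delta\le0$.}

\medskip\noindent{\it Proof.} Consider the box $1\le x_1,x_3\le L$,
$-D\le x_2<D$, with all couplings equal to $J$. In the unprimed system the
outer spins are $+1$. In the primed one they are $+1$ for $x_2\ge0$ and $-1$
for $x_2<0$. Put $T=\ln(Z/Z')$, so that $\tau=\lim_D\lim_LT/L^2$. The
derivative of $T$ with respect to the coupling of a bond $xy$ is
$\av{s_xs_y}-\av{s_xs_y}'\ge0$.

Build the box one layer at a time, from $x_3=L$ to $x_3=1$. Attaching a new
layer by its vertical bonds multiplies $Z$ and $Z'$ by the same factor. Next
raise the couplings within the layer, including those to frozen spins, from
$0$ to $J$. When they equal $u$, the unprimed system is a finite piece of the
semi--infinite model with $\js=u$ and plus boundary condition. Hence
$\av{s_x}\ge m_1(J,u)$ in the new layer. With $q_x=\av{s_x}'/\av{s_x}$,
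Eq.~(\ref{wr}) gives
\[
\av{s_xs_y}-\av{s_xs_y}'\ge m_1(J,u)^2\,|q_x-q_y|
\]
for every bond of the layer, also when one endpoint is frozen. Along each of
the $L$ rows in direction $2$, $q$ runs from $-1$ to $1$. Each layer therefore
adds at least $2L\int_0^Jm_1^2\,du$ to $T$. Closing the last face can only
increase $T$, so for all $L$ and $D$
\begin{equation}
T\ge2L^2\int_0^Jm_1(J,u)^2\,du .
\label{T}
\end{equation}
At $u=0$ each surface spin hangs by a single bond, so
$m_1(J,0)=\tanh J\,m_1(J,J)$. Monotonicity of $m_1$ in $u$ now gives
Eq.~(\ref{tau}).

To bound $T$ from above at $J=\jc+t$, first lower all couplings to $\jc$.
Then switch off the bonds between the planes $x_2=-1$ and $x_2=0$. At the end
$T=0$, by spin reversal in one half. By Eq.~(\ref{cov}), the derivative with
respect to a bond $xy$ is at most $2\av{s_x}\av{s_y}$. This is at most
$2\pi(n)^2$ if the cubes of radius $n$ around $x$ and $y$ lie in the box,
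with $\pi=\pi_{\jc+t}$ in the first step and $\pi=\pi_{\jc}$ in the second.
Only $O(LD^2)$ bonds lie within distance $D+1$ of the four faces parallel to
direction $2$. Thus $\limsup_LT/L^2\le CE(t,D)$, and Eqs.~(\ref{E}) and
(\ref{T}) complete the proof. \hfill$\square$

\medskip
The cutting argument is due to Bricmont, Lebowitz and Pfister \cite{blp}.
Lebowitz and Pfister \cite{lp} used the sum along a row to bound $d\tau/dJ$
by the bulk magnetization. The step added here is to grow the sample through
its free surface. The inequality $2\beta_1\ge\mu$ holds in the same way in
two dimensions, where it is an equality.

We now turn to the multicritical behavior. The main result is the upper bound
in the next theorem.

\medskip\noindent{\bf Theorem 2.} {\it For $0<J<\jc$ and $0<\js<\jsc(J)$,
\begin{equation}
\frac1{4\chi_{11}}\le\jsc(J)-\js\le\frac{3}{4\sup_{r\ge1}rG(r)}
\le\frac{12(1+2\xi)}{\chi_{11}-1}.
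\label{main}
\end{equation}
In particular}
\begin{equation}
\gamma_{11}^{\rm m}-\nu^{\rm m}\le\phi\le\gamma_{11}^{\rm m}.
\label{phi}
\end{equation}

\noindent{\it Proof.} The first inequality is classical. The four point
inequality of Ref.~\cite{leb74} gives
$\partial\chi_{11}/\partial\js\le4\chi_{11}^2$, as in Ref.~\cite{gj}. So
$\chi_{11}$ stays finite when $\js$ increases by less than $1/(4\chi_{11})$,
and (d) applies.

For the second inequality, fix $J$ and let the surface coupling $u$ vary in
$[\js,\jsc)$. In finite volume, $\partial_uG(r)$ is the sum over surface bonds
$xy$ of the nonnegative terms $\av{s_as_b;s_xs_y}$, with $a=0$ and
$b=(0,r,0)$. Keep only the bonds $x=(j,n,0)$, $y=(j,n+1,0)$ with $|j|<r$ and
$0\le n<r$, and apply Eq.~(\ref{four}) to each. Integrate in $u$ and take the
infinite volume limit. With $f(n)=G(j,n)$, the bond $(j,n)$ contributes at
least
\begin{align*}
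&f(n)f(r-n-1)-f(n+1)f(r-n)\\
&\quad=f(r-n-1)\,[f(n)-f(n+1)]+f(n+1)\,[f(r-n-1)-f(r-n)] .
\end{align*}
By (c), both brackets are nonnegative and both prefactors are at least
$f(r)$. The sum over $n$ is therefore at least $2f(r)[f(0)-f(r)]$. Again by
(c), $f(0)=G(|j|)$ and $G(r+|j|)\le f(r)\le G(r)$. Hence, for almost every $u$
and all $r$,
\begin{equation}
\partial_uG(r)\ge2\sum_{|j|<r}G(r+|j|)\,[G(|j|)-G(r)] .
\label{flux}
\end{equation}

Let $M(u)=\sup_{r\ge1}rG(r)$. By (d) the supremum is attained, and we take
$r$ to be a maximizer. Comparison with $r\pm1$ gives
\[
\frac{G(r+1)}{G(r)}\le\frac r{r+1},\qquad
\frac{G(r)}{G(r-1)}\ge1-\frac1r .
\]
The ratios $G(n+1)/G(n)$ are nondecreasing in $n$. So, for $0\le j<r$,
\begin{align*}
G(j)&\ge(1+1/r)^{r-j}\,G(r)\ge(2-j/r)\,G(r),\\
G(r+j)&\ge(1-1/r)^{j}\,G(r)\ge(1-j/r)\,G(r).
\end{align*}
Since $\sum_{|j|<r}(1-|j|/r)^2=(2r^2+1)/(3r)$, Eq.~(\ref{flux}) becomes
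$\partial_uG(r)\ge\frac43rG(r)^2$.

The function $M$ is nondecreasing, hence differentiable almost everywhere.
It dominates $rG(r)$, with equality at the value of $u$ considered. Thus
\begin{equation}
M'(u)\ge\tfrac43M(u)^2\qquad\text{for almost every }u .
\label{riccati}
\end{equation}
As $-1/M$ is nondecreasing, its increments are at least the integral of its
derivative. It follows that
$1/M(\js)\ge1/M(\js)-1/M(u)\ge\frac43(u-\js)$ for all $u\in[\js,\jsc)$. This
is the second inequality.

For the third, the ratios $G(n+1)/G(n)$ increase to $e^{-1/\xi}$. Hence
\[
G(n)\le G(\lceil n/2\rceil)\,e^{-\lfloor n/2\rfloor/\xi}
\le(2M/n)\,e^{-\lfloor n/2\rfloor/\xi}.
\]
By (c), $\chi_{11}-1\le\sum_{n\ge1}8nG(n)\le16M(1+2\xi)$.

Finally, $\jsp<\jsc(\jc-t)$ by (d). Equation~(\ref{main}) at
$(\jc-t,\jsp)$ gives Eq.~(\ref{phi}). \hfill$\square$

\medskip
The free state is continuous from the left in $J$. Letting $J\uparrow\jc$ in
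Eq.~(\ref{main}), we obtain on the whole ordinary line
\begin{equation}
G(r)\le\frac{3}{4\jc(\Delta_{\rm c}-\Delta)\,r}.
\end{equation}

The next theorem carries this information across the bulk critical line. Its
proof is a quantitative form of the argument of Ref.~\cite{leb77}, that equal
energies imply equal even correlations. Averaging over a coupling to remove a
boundary condition is an idea also used by Bodineau \cite{bod}.

\medskip\noindent{\bf Theorem 3.} {\it For $0\le\js<\jsc(\jc-t)$,
\begin{equation}
m_1(\jc+t,\js)^6\,[\jsc(\jc-t)-\js]^2\le C_\varepsilon t^{3/4-\varepsilon}.
\label{cross}
\end{equation}
In particular, for every $\js<\jsp$,
\begin{equation}
m_1(\jc+t,\js)\le C_\varepsilon(\jsp-\js)^{-1/3}\,t^{1/8-\varepsilon},
\end{equation}
so that $\beta_1\ge1/8$ for all $\Delta<\Delta_{\rm c}$. At $\js=\jsp$,
Eq.~(\ref{cross}) gives $\phi+3\beta_1^{\rm m}\ge3/8$.}

\medskip\noindent{\it Proof.} Let $G^+$ be the surface two point function in
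the plus state at $(\jc+t,u)$, and $G^-$ the one in the free state at
$(\jc-t,u)$. Set $\kappa(u)=G^+(1)-G^-(1)\ge0$. We first show that, for
$0\le u_0<u_1$ and every $D$,
\begin{equation}
\int_{u_0}^{u_1}\kappa(u)\,du\le CE(t,D).
\label{kappa}
\end{equation}
Take the box $1\le x_1,x_2\le L$, $0\le x_3\le2D$ in the half space, with
plus boundary condition and bulk coupling $\jc+t$. Let
$\Psi=\ln Z(u_1)-\ln Z(u_0)$, which is the integral over $u$ of the sum of
$\av{s_xs_y}$ on the surface bonds. By Griffiths' inequalities,
$\Psi\ge2L(L-1)\int G^+(1)\,du$.

Now perform three operations:
(i) lower every bulk coupling to $\jc-t$;
(ii) switch off the bonds between the layers $D-1$ and $D$;
(iii) remove the bonds from the layers $0,\dots,D-1$ to frozen spins.
These layers then form a free sample, so that
$\Psi\le2L(L-1)\int G^-(1)\,du$.

The derivative of $\Psi$ with respect to the coupling of a bulk bond $xy$ is
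$\av{s_xs_y}_{u_1}-\av{s_xs_y}_{u_0}\in[0,1]$. Suppose that the cubes of
radius $n$ around $x$ and $y$ lie in the box and avoid $\Sigma$, and let $U$
be their union. Both expectations lie between those in $U$ with free and with
plus boundary condition. By Eq.~(\ref{cov}) they differ by at most
$\pi(n)^2$, with $\pi=\pi_{\jc+t}$ in step (i) and $\pi=\pi_{\jc}$ in
step (ii). So step (i) lowers $\Psi$ by at most
$CL^2t\sum_{n=0}^D\pi_{\jc+t}(n)^2+O(LD^2)$. Step (ii) lowers it by at most
$\jc L^2\pi_{\jc}(D-2)^2+O(LD)$, and step (iii) by $O(LD)$. Dividing by $L^2$
and letting $L\to\infty$ proves Eq.~(\ref{kappa}).

Next let $m=m_1(\jc+t,\js)$, which we may assume positive, and take
$u\ge\js$. Then $G^+(n)\ge m^2$ for all $n$. Equation~(\ref{wr}), with
$s_B=s_0s_{(0,n,0)}$ and $s_C=s_0s_{(0,n+1,0)}$, gives
\[
\left|\frac{G^-(n+1)}{G^+(n+1)}-\frac{G^-(n)}{G^+(n)}\right|
\le\frac{\kappa(u)}{m^4}.
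\]
The ratio equals one at $n=0$. Therefore
\begin{equation}
G^-(r)\ge m^2/2\qquad\text{whenever}\qquad r\,\kappa(u)\le m^4/2 .
\label{plateau}
\end{equation}

Put $\delta=\jsc(\jc-t)-\js<1$, and let $\mathcal E$ be the right hand side
of Eq.~(\ref{kappa}) with $D$ as in the Lemma. Some
$u\in(\js,\js+\delta/2]$ has $\kappa(u)\le2\mathcal E/\delta$. Let
$r=\lfloor m^4\delta/(4\mathcal E)\rfloor$. If $r=0$, then
$m^6\delta^2\le m^4\delta<4\mathcal E$. If $r\ge1$, then
Eqs.~(\ref{plateau}) and (\ref{main}) give
$m^2/2\le G^-(r)\le3/(2\delta r)$. Since $r\ge m^4\delta/(8\mathcal E)$, we
get $m^6\delta^2\le24\mathcal E$. In either case Eq.~(\ref{E}) yields
Eq.~(\ref{cross}). The other claims follow from $\jsc(\jc-t)\ge\jsp$.
\hfill$\square$

\medskip
The same estimates locate the multicritical point in terms of finite
clusters.

\medskip\noindent{\bf Corollary.} {\it Let $\av{\cdot}_V$ be the expectation
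at $(J,\js)$ in a finite sample $V$ with free boundary condition. Then
\begin{equation}
(1+\Delta_{\rm c})\,\jc=\inf\left\{\js+
\frac{3}{4r\,\av{s_0s_{(0,r,0)}}_V}\right\},
\label{var}
\end{equation}
where the infimum is over $V$, $r\ge1$, $\js>0$ and $0<J\le\jc$.}

\medskip\noindent{\it Proof.} Each term is at least $\jsp$. This is trivial
for $\js\ge\jsp$. Otherwise it follows for $J<\jc$ from Eq.~(\ref{main}) and
Griffiths' inequalities, and for $J=\jc$ by continuity.

Conversely, Eqs.~(\ref{kappa}) and (\ref{plateau}) also hold at $t=0$.
Letting $D\to\infty$ shows that $\kappa(u)=0$ for almost every $u$. If
$u>\jsp$, then $u>\jsc(J)$ for some $J<\jc$, so $m_1(\jc,u)>0$. For almost
every such $u$, Eq.~(\ref{plateau}) bounds $G(r)$ below uniformly in $r$.
Now let $V$ exhaust the half space, then $r\to\infty$, then
$u\downarrow\jsp$. \hfill$\square$

\medskip
Table~\ref{tab} compares these bounds with earlier work. Its second row is
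not rigorous. It evaluates Eqs.~(\ref{tau}) and (\ref{phi}) with the scaling
relations $\mu=2\nu$, $\nu^{\rm m}=\nu$ and
$\gamma_{11}^{\rm m}=2\nu-2\beta_1^{\rm m}$, using $\nu\simeq0.630$
\cite{kpsv} and $\beta_1^{\rm m}\simeq0.22$ \cite{has}.

\begin{table}[h]
\caption{Bounds and estimates. The lower bounds $3/8$, $\mu/2$, $0.63$ and
$1/4$ refer to $\Delta\le0$; the bound $1/8$ holds for all
$\Delta<\Delta_{\rm c}$.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\beta_1$ & $\Delta_{\rm c}$ & $\beta_1^{\rm m}$ & $\phi$\\
\hline
This paper & $\ge\frac18$; $\ge\max(\frac38,\frac\mu2)$ & Eq.~(\ref{var})
 & $\ge\frac18-\frac\phi3$ & Eq.~(\ref{phi})\\
This paper, with scaling & $\ge0.63$ & -- & -- & $[0.18,\,0.82]$\\
From Refs.~\cite{glmx,lmx} & $\ge\frac14$ & $(0,\,\jc^{\rm 2D}/\jc-1)$
 & -- & --\\
CVM--Pad\'e \cite{pel} & 0.78 & 0.515 & 0.19 & 0.42\\
Monte Carlo \cite{dbn,has} & 0.80 & 0.502 & 0.22 & 0.45\\
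\end{tabular}
\end{ruledtabular}
\end{table}

These results advance what is proved about the model, and they add no digits
to the Monte Carlo estimates. They also fall short of an unconditional proof
that $\phi>0$. They reduce it to $\gamma_{11}^{\rm m}>\nu^{\rm m}$, which the
numerical values, about $0.82$ and $0.63$, satisfy by a wide margin. Unlike a
Pad\'e extrapolation, Eq.~(\ref{var}) turns every exactly evaluated cluster
into a guaranteed upper bound on the special coupling, and the best such
bounds converge to it.

\end{document}
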